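\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\ov{\overline}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Equiangular lines and ergodic actions of $S_\mu U(3)$ with maximal multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N=\mu^2+1+\mu^{-2}$ be an integer. We show that the systems of $N^2$ equiangular lines in ${\mathbb C}^N$ correspond bijectively to the ergodic actions of $S_\mu U(3)$ in an intrinsically defined class. In these actions every spectral representation has multiplicity equal to its quantum dimension.

As a consequence, the quantum symmetry group of any such system is of Kac type and has the representation category of $PS_\mu U(3)$. For $N\geq4$ its dual has property (T). Systems with a suitable symmetry of order three give quantum groups of Kac type with the representation category of $S_\mu U(3)$ itself. An explicit example is given for $\mu=\sqrt2-1$.

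We also prove a rigidity theorem. In every dimension, the moduli space of systems of $N^2$ equiangular lines is a finite union of points and circles. If $N\equiv1,2\pmod4$ there are only finitely many systems up to unitary equivalence, and they are all algebraic.
\end{abstract}

\section{Introduction}

H\o egh--Krohn, Landstad and St\o rmer proved in \cite{HLS} that the multiplicity of an irreducible representation in an ergodic action of a compact group never exceeds its dimension. For compact quantum groups, Boca \cite{Boca} obtained the same inequality with the quantum dimension on the right hand side. Bichon, De Rijdt and Vaes \cite{BRV} then found that, for $S_\mu U(2)$, Boca's bound is attained whenever $\mu+\mu^{-1}$ is an integer. Their examples come from a monoidal equivalence with a quantum group of Kac type.

Pinzari and Roberts \cite{PR} showed that ergodic actions are dual to quasitensor functors. They deduced that an object of dimension $d$ and $\mu$--determinant one in a tensor $C^*$--category gives an ergodic action of $S_\mu U(d)$, and for $d=2$ they described the realizations of such an object by Hilbert spaces. The case $d=2$ is now well understood: De Commer and Yamashita \cite{DCY2} classified all the ergodic actions in terms of weighted graphs.

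For $d=3$ the defining equations are heavily overdetermined, and much less is known. The realizations by Hilbert spaces of the classical dimension were classified in \cite{NY} for $0<\mu<1$. Larger multiplicities can be obtained by inducing from the quantum subgroup $U_\mu(2)$, but the fundamental representation then occurs at most $\mu+1+\mu^{-1}$ times, while its quantum dimension is
$$N=\mu^2+1+\mu^{-2}.$$
To our knowledge, it has remained undecided whether Boca's bound can be attained for some $\mu<1$, or equivalently, whether $S_\mu U(3)$ can be monoidally equivalent to a quantum group of Kac type. By a theorem of Arano \cite{Arano}, the dual of such a quantum group would have property (T).

We answer this question in the affirmative by relating it to a problem in Hilbert space geometry. There are at most $N^2$ equiangular lines in ${\mathbb C}^N$, and a system of exactly $N^2$ lines is called a SIC. Zauner \cite{Z} conjectured that SICs exist in all dimensions, see also \cite{RBSC}. Exact solutions are known for all $N\leq21$ and in many higher dimensions \cite{SG}, \cite{ACFW}, \cite{ABGHM}.

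Our first result is a duality theorem. The SICs in ${\mathbb C}^N$ correspond bijectively to the ergodic actions of $S_\mu U(3)$ for which the fundamental representation induces a module with endomorphism algebra $M_N$, and its conjugate induces one with commutative endomorphism algebra (Theorem 3.2). Thus any classification of the ergodic actions of $S_\mu U(3)$ contains the classification of SICs. Notice that
$$\mu^{-2}=\tfrac12\big(N-1+\sqrt{(N-3)(N+1)}\big)$$
is the real quadratic unit that has been observed to govern the arithmetic of SICs \cite{AFMY}.

It follows that the quantum symmetry group of every SIC with $N\geq3$ is monoidally equivalent to $PS_\mu U(3)$, although its ordinary symmetry group is finite (Theorem 4.2). From a SIC with a suitable symmetry of order three we construct a quantum group of Kac type monoidally equivalent to $S_\mu U(3)$, and hence an ergodic action attaining Boca's bound for all representations (Theorem 4.3 and Example 4.4). For $N\geq4$, both constructions give discrete quantum groups with property (T) and commutative fusion rules (Cor.\ 4.5).

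Our second result concerns deformations. The SICs in ${\mathbb C}^3$ form a one--parameter family \cite{Sz}. In the other dimensions, computations suggest that the solutions are isolated \cite{SG}, \cite{BGZ}. We show, without any symmetry assumption, that the moduli space is always a finite union of points and circles, and that it is finite if $N\equiv1,2\pmod4$ (Theorem 5.3). For SICs covariant under the Weyl--Heisenberg group, we obtain finiteness in further dimensions, including all primes other than $3$ (Cor.\ 5.4).

The method of solving the relations of Kuperberg \cite{Ku} on a graph is Ocneanu's method of cells \cite{O}, \cite{EP}, developed mainly at roots of unity. For $N=3$ our graph is the McKay graph of the Heisenberg group of order $27$. The closest precedent we know for real $\mu\neq1$ is Jaeger's spin model on the Higman--Sims graph \cite{J}, which Kuperberg related to the quantum group of type $B_2$ \cite{Ku2}. Vaes and Valvekens \cite{VV} defined quantum groups with property (T) from other cubic tensors, given by triangle presentations. Their representation categories are different from ours.

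Two questions are not settled here. We construct no new SICs, so our examples exist for those $N$ in which a SIC exists. Moreover, for general $N>3$ with $N\equiv0,3\pmod4$, we do not exclude the circles in Theorem 5.3.

\section{Preliminaries}

\noindent{\it 2.1 Ergodic actions and bigraded Hilbert spaces}
\bigskip

Inner products are antilinear in the first variable, and $\xi\eta^*$ denotes the operator $\zeta\mapsto(\eta,\zeta)\xi$. Tensor $^*$--functors are understood to have unitary structure maps. Actions are nondegenerate, and are called isomorphic if their spectral $^*$--subalgebras are equivariantly isomorphic. We write $d(v)$ for the quantum dimension of a representation $v$.

For a set $I$, let $\cH_I$ be the tensor $C^*$--category of families $H=(H_{xy})_{x,y\in I}$ of finite dimensional Hilbert spaces, with finitely many nonzero entries in each row and column, and with
$$(H\otimes K)_{xz}=\oplus_yH_{xy}\otimes K_{yz}.$$
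We regard an orthonormal basis of $H_{xy}$ as a set of edges $x\to y$.

Let $G$ be a compact quantum group. A tensor $^*$--functor $\Theta:\Rep(G)\to\cH_I$ is {\it connected} if for all $x,y$ there is a $v$ with $\Theta(v)_{xy}\neq0$. For $a\in I$, the functor $v\mapsto\Theta(v)_{aa}$ is quasitensor in the sense of \cite{PR}, the isometries being the inclusions of $\Theta(v)_{aa}\otimes\Theta(v')_{aa}$ as a summand of $\Theta(v\otimes v')_{aa}$. By Theorem 9.1 of \cite{PR}, it is the spectral functor of an ergodic action, in which $v$ has multiplicity $\dim\Theta(v)_{aa}$.
\medskip

\noindent{\bf 2.1 Theorem} {\sl \cite{DCY1}, \cite{DCY2} Every ergodic action of $G$ arises from a triple $(I,\Theta,a)$ with $\Theta$ connected. Two such triples give isomorphic actions if and only if they differ by a bijection of pointed sets and a unitary tensor natural transformation.}
\medskip

The algebra
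$$\cN(v)=\oplus_yB(\Theta(v)_{ay})$$
is therefore an invariant of the action. It is the algebra of equivariant endomorphisms of the Hilbert module induced by $v$.

Let $R\in(\iota,K\otimes H)$ and $\ov R\in(\iota,H\otimes K)$ solve the conjugate equations in $\cH_I$. As for Hilbert spaces, there are invertible antilinear maps $J_{xy}:H_{xy}\to K_{yx}$ with
$$\ov R_x=\sum_y\sum_{e:x\to y}e\otimes J_{xy}e,\qquad R_y=\sum_x\sum_{e:x\to y}(J_{xy}^{*})^{-1}e\otimes e.$$
If $R^*R=\ov R^*\ov R=D1_\iota$ for a number $D$, the positive operators $Q_{xy}=J_{xy}^*J_{xy}$ satisfy
$$\sum_y\Tr Q_{xy}=D\ \text{ for all }x,\qquad\sum_x\Tr Q_{xy}^{-1}=D\ \text{ for all }y.\eqno(2.1)$$
Since $Q+Q^{-1}\geq2$, we have $\dim H_{xy}\leq D$. In case of equality, $Q_{xy}=1$ and $H_{xy}$ is the only nonzero entry in its row and in its column.
\bigskip

\noindent{\it 2.2 The representation category of $S_\mu U(3)$}
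\bigskip

Throughout, $0<\mu\leq1$ and
$$\lambda=\mu+\mu^{-1},\qquad N=\lambda^2-1.$$
The fundamental representation $u$ of $S_\mu U(3)$ has $d(u)=N$. We denote by $PS_\mu U(3)$ the quantum group whose representation category is generated by $u\otimes\ov u$. Its irreducible representations are those contained in words in $u$ and $\ov u$ in which the numbers of the two letters agree modulo $3$.
\medskip

\noindent{\bf 2.2 Definition} A {\it cubic structure} in a tensor $C^*$--category consists of objects $\rho,\ov\rho$, a solution $R\in(\iota,\ov\rho\otimes\rho)$, $\ov R\in(\iota,\rho\otimes\ov\rho)$ of the conjugate equations, and an arrow $S\in(\iota,\rho^{\otimes3})$, such that
$$R^*R=\ov R^*\ov R=N1_\iota,\eqno(2.2)$$
$$(R^*\otimes1_{\rho\otimes\rho})(1_{\ov\rho}\otimes S)=(1_{\rho\otimes\rho}\otimes\ov R^*)(S\otimes1_{\ov\rho})=:Y,\eqno(2.3)$$
$$Y^*Y=\lambda1_{\ov\rho},\eqno(2.4)$$
$$\Phi^*\Phi=1_{\rho\otimes\ov\rho}+\ov R\,\ov R^*,\eqno(2.5)$$
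where $\Phi=(Y^*\otimes1_\rho)(1_\rho\otimes Y)\in(\rho\otimes\ov\rho,\ov\rho\otimes\rho)$. The tensor unit need not be irreducible.
\medskip

Compositions of tensor products of $R,\ov R,S$, their adjoints and identity arrows are drawn as {\it webs}. These are oriented planar trivalent graphs in which each vertex is a source or a sink. Equation (2.3) says that the vertex is invariant under rotation, so the value of a web depends only on its isotopy class. The other three equations are Kuperberg's relations for the circle, the bigon and the square, after changing the sign of the sink.

The representation $u$ carries a cubic structure. Webs span the arrows between words in $u$ and $\ov u$, and these relations generate all the relations among them (\cite{Ku}, see also \cite{El} for special values of the parameter). This gives the following universal property.
\medskip

\noindent{\bf 2.3 Theorem} {\sl \cite{Ku} Let $\cT$ be a tensor $C^*$--category with subobjects and direct sums. Every cubic structure in $\cT$ is the image of that of $u$ under a tensor $^*$--functor $\Rep(S_\mu U(3))\to\cT$. Two such functors are unitarily tensor equivalent if and only if their cubic structures are unitarily equivalent.}
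\bigskip

\noindent{\it 2.3 Equiangular lines}
\bigskip

Let $N\geq2$ be an integer. A {\it SIC} is a set of $N^2$ projections $P_i=\psi_i\psi_i^*$, where the $\psi_i$ are unit vectors in ${\mathbb C}^N$ whose inner products $g_{ij}=(\psi_i,\psi_j)$ satisfy
$$|g_{ij}|^2=\Tr(P_iP_j)=c\,\delta_{ij}+\frac1{N+1},\qquad c:=\frac N{N+1}.\eqno(2.6)$$
Let $\vartheta$ be the flip on ${\mathbb C}^N\otimes{\mathbb C}^N$. The next lemma is well known \cite{RBSC}.
\medskip

\noindent{\bf 2.4 Lemma} {\sl The $P_i$ form a basis of $M_N$, and
$$\sum_jP_j=N1,\qquad\sum_jP_j\otimes P_j=c(1+\vartheta).$$
In particular, for $A,B\in M_N$,
$$\sum_j\Tr(AP_j)\Tr(BP_j)=c\big(\Tr(AB)+\Tr A\Tr B\big).\eqno(2.7)$$}

\noindent{\bf Proof} The matrix (2.6) is invertible, so the $P_i$ form a basis. The two sides of the first identity have the same trace against each $P_k$. After multiplying the second identity by $1\otimes P_k$ and taking the trace over the second factor, both sides become $c(P_k+1)$.
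\medskip

On ${\mathbb C}^N=\ell^2({\mathbb Z}_N)$ consider the Weyl operators
$$(D_{(p,m)}\psi)(t)=\zeta^{mt}\psi(t-p),\qquad\zeta=e^{2\pi i/N}.$$
A unit vector $\psi$ is called {\it fiducial} if the vectors $D_e\psi$, $e\in{\mathbb Z}_N^2$, define a SIC.

\section{A duality theorem for equiangular lines}

We first write the equations of a cubic structure in coordinates. Let $H\in\cH_I$, set $\ov H_{yx}=\ov{H_{xy}}$, and choose weights $d_x>0$. Then
$$\ov R_x=\sum_y\sum_{e:x\to y}(d_y/d_x)^{1/2}e\otimes\ov e,\qquad R_y=\sum_x\sum_{e:x\to y}(d_x/d_y)^{1/2}\,\ov e\otimes e\eqno(3.1)$$
solve the conjugate equations, with $Q_{xy}=d_y/d_x$. Any $S\in(\iota,H^{\otimes3})$ can be written
$$S_x=d_x^{-1}\sum W(e,f,g)\,e\otimes f\otimes g,$$
where the sum is over the closed paths of length three based at $x$.

For $e:x\to y$, the two sides of (2.3) take $\ov e$ to
$$(d_xd_y)^{-1/2}\sum_{f,g}W(e,f,g)f\otimes g\quad\text{and}\quad(d_xd_y)^{-1/2}\sum_{f,g}W(f,g,e)f\otimes g.$$
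So (2.3) holds if and only if $W$ is invariant under cyclic permutations. In that case (2.4) reads
$$\sum_{f,g}W(e,f,g)\ov{W(e',f,g)}=\lambda d_xd_y\,\delta_{ee'},\qquad e,e':x\to y.\eqno(3.2)$$
For $e:x\to z$ and $f:y\to z$, the definition of $\Phi$ gives
$$\Phi(e\otimes\ov f)=\sum_w(d_xd_yd_zd_w)^{-1/2}\sum_{g,k,h}\ov{W(e,g,k)}\,W(f,g,h)\ \ov k\otimes h,\eqno(3.3)$$
where $g:z\to w$, $k:w\to x$ and $h:w\to y$.

Assume now that $N\geq3$ is an integer. Let $I=\{a,b,1,\dots,N^2\}$ and set
$$H_{ab}={\mathbb C}^N,\quad H_{bi}=H_{ia}={\mathbb C},\qquad d_a=d_b=N,\quad d_i=1,\eqno(3.4)$$
all other entries of $H$ being zero. Then (3.1) satisfies (2.2). A cyclically invariant function $W$ is the same as a family of $N^2$ vectors $\psi_i\in{\mathbb C}^N$, through
$$W(e,\,b\to i,\,i\to a)=(\lambda N)^{1/2}(e,\psi_i),\qquad e:a\to b.\eqno(3.5)$$

\noindent{\bf 3.1 Proposition} {\sl The data $(3.4)$ and $(3.5)$ define a cubic structure if and only if the $\psi_i$ are unit vectors defining a SIC.}
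\medskip

\noindent{\bf Proof} On the edges $b\to i$ and $i\to a$, equation (3.2) says that $\|\psi_i\|=1$. On the edges $a\to b$, it says that $\sum_iP_i=N1$.

It remains to examine (2.5). The object $H\otimes\ov H$ has three kinds of nonzero entries, and on each we compute $\Phi$ from (3.3).

The entry $(i,j)$ is one dimensional, and $\Phi$ acts on it as multiplication by $\lambda(\psi_i,\psi_j)$. As $\lambda^2=N+1$, equation (2.5) becomes
$$(N+1)|(\psi_i,\psi_j)|^2=1+N\delta_{ij}.$$
This is (2.6), so the condition is necessary. We assume it for the rest of the proof. By Lemma 2.4, equation (3.2) then holds.

The entry $(a,a)$ is ${\mathbb C}^N\otimes\ov{{\mathbb C}^N}=M_N$, and $\ov R_a$ is the identity matrix. Write $\varepsilon_i$ for the natural basis of $(\ov H\otimes H)_{aa}={\mathbb C}^{N^2}$. Then
$$\Phi(A)=\lambda N^{-1/2}\sum_i\Tr(AP_i)\varepsilon_i.\eqno(3.6)$$
By (2.7), $\|\Phi(A)\|^2=\Tr(A^*A)+|\Tr A|^2$, as (2.5) requires.

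The entry $(b,b)$ has a natural orthonormal basis $(\varepsilon'_i)$, with
$$\ov R_b=N^{-1/2}\sum_i\varepsilon'_i,\qquad\Phi(\varepsilon_i')=\lambda N^{-1/2}\,\ov{\psi_i}\otimes\psi_i.$$
By (2.6), $(\Phi\varepsilon'_i,\Phi\varepsilon_j')=\delta_{ij}+N^{-1}$, and (2.5) holds here too.
\medskip

\noindent{\bf 3.2 Theorem} {\sl Let $N=\mu^2+1+\mu^{-2}$ be an integer. The above construction gives a bijection between
\begin{description}
\item{\rm a)} the unitary equivalence classes of SICs in ${\mathbb C}^N$,
\item{\rm b)} the isomorphism classes of ergodic actions of $S_\mu U(3)$ such that $\cN(u)\simeq M_N$ and $\cN(\ov u)$ is commutative.
\end{description}}

\noindent{\bf Proof} By Prop.\ 3.1 and Theorem 2.3, a SIC gives a connected functor $\Theta$ with $\Theta(u)=H$. The action associated with the vertex $a$ has $\cN(u)=M_N$ and $\cN(\ov u)={\mathbb C}^{N^2}$.

Conversely, let $(I,\Theta,a)$ represent an action as in b), and set $H=\Theta(u)$. We use (2.1) with $D=N$. Since $u\otimes\ov u\simeq\ov u\otimes u$, we have for every $x$
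$$\sum_y(\dim H_{xy})^2=\sum_y(\dim H_{yx})^2.\eqno(3.7)$$
By assumption, row $a$ has a single nonzero entry $H_{ab}$, of dimension $N$. Hence $Q_{ab}=1$, and $H_{ab}$ is also the only nonzero entry in column $b$. As $\cN(\ov u)$ is commutative, the entries of column $a$ have dimension at most one. By (3.7), exactly $N^2$ of them are nonzero. We label their rows $i=1,\dots,N^2$.

By (2.4), $\Theta(\ov u)_{ai}$ embeds in $(H\otimes H)_{ai}=H_{ab}\otimes H_{bi}$, so $H_{bi}\neq0$. Equation (3.7) for $x=b$ now shows that the $H_{bi}$ are one dimensional and exhaust row $b$. From (2.1) we get
$$\sum_iQ_{ia}^{-1}=N,\quad Q_{ia}\leq N,\qquad\sum_iQ_{bi}=N,\quad Q_{bi}^{-1}\leq N.$$
Each sum has $N^2$ terms, none smaller than $N^{-1}$. Therefore $Q_{ia}=N=Q_{bi}^{-1}$. By (2.1) again, $H_{ia}$ is the only nonzero entry in row $i$, and $H_{bi}$ is the only one in column $i$.

The vertices $a$, $b$ and $i$ are distinct, since they emit $N$, $N^2$ and $1$ edges respectively. No edge joins them to any other vertex, so by connectedness they exhaust $I$. Thus $H$ is given by (3.4), and $Q_{xy}=d_y/d_x$. After identifying $\Theta(\ov u)$ with $\ov H$ by the antiunitary parts of the $J_{xy}$, the arrows $R$ and $\ov R$ take the form (3.1). By Prop.\ 3.1, the cubic structure comes from a SIC.

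Finally, an equivalence between two of these triples consists of a permutation of the vertices $i$, a unitary of $H_{ab}$, and phases on the other edges, taking one function $W$ to the other. By (3.5), it exists precisely when the two sets of projections are unitarily equivalent.

\section{Applications to compact quantum groups}

By Woronowicz's duality theorem \cite{W}, a tensor $^*$--functor $F$ from $\Rep(G)$ to finite dimensional Hilbert spaces defines a compact quantum group monoidally equivalent to $G$. One always has $\dim F(v)\leq d(v)$. Equality holds for all $v$ if and only if the new quantum group is of Kac type. Since both sides are additive and multiplicative, it is enough to check equality on a generating object.
\medskip

\noindent{\bf 4.1 Proposition} {\sl Suppose that $u\otimes\ov u$ has multiplicity $N^2$ in the ergodic action given by $(I,\Theta,a)$. Then $v\mapsto\Theta(v)_{aa}$ is a tensor functor on $\Rep(PS_\mu U(3))$, every $v$ in this category has multiplicity $d(v)$, and $N$ is an integer. This applies to all the actions in Theorem $3.2$.}
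\medskip

\noindent{\bf Proof} We are in the case of equality described after (2.1), so $\Theta(u\otimes\ov u)_{aa}$ is the only nonzero entry in its row and column. The other entries of that row and column then vanish for all subobjects of tensor powers of $u\otimes\ov u$. So the functor is tensor, and it preserves the dimension of a generator. Taking $v=u^{\otimes3}$ shows that $N^3$ is an integer. Since $N^2$ is an integer too, so is $N$. For the last statement, $(H\otimes\ov H)_{aa}=M_N$.
\medskip

In the graph (3.4), a word in $u$ and $\ov u$ has a nonzero $(a,a)$ entry only if it belongs to $\Rep(PS_\mu U(3))$. So the actions in Theorem 3.2 have no other spectral representations.

Recall that a {\it magic unitary} is a square matrix of projections whose rows and columns sum to $1$ \cite{Wang}. Let $\cP=\{P_i\}$ be a SIC. Its {\it quantum symmetry group} $G_\cP$ is defined by the universal $C^*$--algebra generated by a magic unitary $p=(p_{ij})$ of size $N^2$ such that the linear map
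$$P_j\mapsto\sum_iP_i\otimes p_{ij}\eqno(4.1)$$
is multiplicative on $M_N$. The coproduct is $p_{ij}\mapsto\sum_kp_{ik}\otimes p_{kj}$. The characters of this algebra form the finite group of projective unitaries that permute the lines.
\medskip

\noindent{\bf 4.2 Theorem} {\sl For every SIC $\cP$ in ${\mathbb C}^N$, $N\geq3$, the quantum group $G_\cP$ is of Kac type and is monoidally equivalent to $PS_\mu U(3)$, where $\mu^2+1+\mu^{-2}=N$.}
\medskip

\noindent{\bf Proof} Set $A_1=u\otimes\ov u$ and $A_2=\ov u\otimes u$. These objects are algebras, with units $\ov R$ and $R$ and multiplications $1_u\otimes R^*\otimes1_{\ov u}$ and $1_{\ov u}\otimes\ov R^*\otimes1_u$. We claim that these four arrows, together with $\Phi\in(A_1,A_2)$, generate all arrows between words in $A_1,A_2$ as a tensor $^*$--category.

Consider a web between two such words. Its closed components are scalars and may be discarded. Colour its regions by ${\mathbb Z}_3$, so that the leftmost region has colour $0$ and crossing a strand $u$ from left to right adds $1$. This is consistent because each vertex is a source or a sink.

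Each vertex lies on exactly one edge separating the colours $1$ and $2$, and no such edge meets the boundary. After an isotopy, a small neighbourhood of each of these edges is a copy of $\Phi$. Outside these neighbourhoods there are no vertices, and every strand borders a region of colour $0$. So, with the copies of $\Phi$ at different heights, a generic horizontal line avoiding them reads as a word in $A_1,A_2$. Each local extremum of a strand is then a unit, a multiplication, or the adjoint of one of these. This proves the claim.

Let $F(v)=\Theta(v)_{aa}$. By Prop.\ 4.1, $F$ defines a quantum group $G'$ of Kac type, monoidally equivalent to $PS_\mu U(3)$. By (3.1), the algebra $F(A_1)$ is $M_N$. Up to scalar factors in the unit and the product, $F(A_2)$ is ${\mathbb C}^{N^2}$ with pointwise multiplication. By (3.6),
$$F(\Phi)^*\varepsilon_i=\lambda N^{-1/2}P_i.$$
A unitary representation on ${\mathbb C}^{N^2}$ has the unit and the multiplication as intertwiners if and only if it is a magic unitary. Thus the representation of $G'$ on $F(A_2)$ is a magic unitary. The representation on $F(A_1)$ has the same matrix in the basis $(P_i)$, and is multiplicative. So $G'$ satisfies the relations defining $G_\cP$, and every intertwiner of $G_\cP$ is one of $G'$.

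Conversely, the matrix (2.6) commutes with any magic unitary. Hence (4.1) is a unitary representation of $G_\cP$ on $M_N$. It fixes $1=N^{-1}\sum_iP_i$, and $F(\Phi)$ intertwines it with $p$. The images under $F$ of the five generators are therefore intertwiners of $G_\cP$. By the claim, $G_\cP$ and $G'$ have the same intertwiners.
\medskip

To pass from $PS_\mu U(3)$ to $S_\mu U(3)$, we need a cubic structure on a graph with a single vertex.
\medskip

\noindent{\bf 4.3 Theorem} {\sl Let $N=\mu^2+1+\mu^{-2}$ be an integer, and let $\omega\in{\mathbb Z}_N$ satisfy $\omega^2+\omega+1=0$. Suppose that $\psi\in\ell^2({\mathbb Z}_N)$ is a fiducial vector with $\psi(\omega t)=\psi(t)$ for all $t$. Then, with $(\varepsilon_t)$ the standard basis,
$$S=\lambda^{1/2}\sum_{e+f+g=0}\psi(f-\omega e)\,\varepsilon_e\otimes\varepsilon_f\otimes\varepsilon_g$$
defines a cubic structure on the Hilbert space ${\mathbb C}^N$. Consequently $S_\mu U(3)$ is monoidally equivalent to a quantum group of Kac type, and has an ergodic action in which every representation $v$ has multiplicity $d(v)$.}
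\medskip

\noindent{\bf Proof} We use the formulae of Sect.\ 3 for a single vertex of weight $1$, so that (2.2) holds. If $e+f+g=0$, then
$$g-\omega f=-e+\omega^2f=\omega^2(f-\omega e).$$
Hence the coefficients $W(e,f,g)$ of $S$ are cyclically invariant. Equation (3.2) holds because $\|\psi\|=1$ and any two of the indices determine the third.

For $p\in{\mathbb Z}_N$ set $F_p(t)=\ov{\psi(t)}\psi(t-\omega p)$. Putting $f=e+p$ and $g=-e-k$ in (3.3), we obtain
$$\Phi(\varepsilon_e\otimes\ov{\varepsilon_{e+p}})=\lambda\sum_kF_p(\omega^2e-k)\,\ov{\varepsilon_k}\otimes\varepsilon_{k-p}.$$
Consider the two orthogonal bases
$$\eta_{p,m}=\sum_e\zeta^{me}\varepsilon_e\otimes\ov{\varepsilon_{e+p}},\qquad\eta'_{p,m}=\sum_k\zeta^{\omega mk}\,\ov{\varepsilon_k}\otimes\varepsilon_{k-p},$$
all of whose vectors have norm $N^{1/2}$. The substitution $e=\omega(t+k)$ gives
$$\Phi\eta_{p,m}=\lambda\,(\psi,D_{(\omega p,\omega m)}\psi)\,\eta'_{p,m}.$$
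Since $\psi$ is fiducial, the coefficient has modulus one unless $p=m=0$. On $\eta_{0,0}=\ov R$, the operator $\Phi^*\Phi$ has eigenvalue $\lambda^2=1+N$. This proves (2.5).

Theorem 2.3 now gives a tensor $^*$--functor $F$ to Hilbert spaces with $\dim F(u)=N=d(u)$. Hence $\dim F(v)=d(v)$ for all $v$, and the remaining statements follow.
\medskip

Fiducial vectors with this symmetry are known, for example, for $N=7$ and $N=19$ \cite{A}, and for a number of primes of the form $n^2+3$ \cite{ABGHM}. For completeness we verify the smallest one, taken from \cite{A}.
\medskip

\noindent{\bf 4.4 Example} Let $N=7$ and $\omega=2$, so that $\mu=\sqrt2-1$. Set $\kappa=(2+2\sqrt2)^{1/2}$, and choose $z$ with $|z|=1$ and $z+\ov z=-(1+\sqrt2)^{1/2}$. The vector
$$\phi=(\phi(0),\dots,\phi(6))=(\kappa,z,z,\ov z,z,\ov z,\ov z)$$
is invariant under $t\mapsto2t$, and $\|\phi\|^4/8=9+4\sqrt2$. We check that
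$$|(\phi,D_{(p,m)}\phi)|^2=9+4\sqrt2,\qquad(p,m)\neq0.$$
For $p=0$ the left hand side is $(\kappa^2-1)^2=9+4\sqrt2$. Using the symmetry and taking adjoints, we reduce the other cases to $p=-1$. We must then show that the Fourier transform of
$$\big(\ov{\phi(t)}\phi(t+1)\big)_t=(\kappa z,1,\ov z^2,z^2,\ov z^2,1,\kappa z)$$
has constant squared modulus $9+4\sqrt2$. This sequence has squared norm $2\kappa^2+5=9+4\sqrt2$, so it suffices to show that it is orthogonal to its nontrivial translates. Write $c_k=z^k+\ov z^k$. The inner product with the translate by $1$ is
$$\kappa^2+\kappa c_1+c_2+c_4,$$
and the inner products with the translates by $2$ and $3$ are both
$$1+c_2+\kappa(c_1+c_3)=1+c_2+\kappa c_1c_2.$$
These vanish, since $\kappa c_1=-2-\sqrt2$, $c_2=\sqrt2-1$ and $c_4=1-2\sqrt2$.

So $S_{\sqrt2-1}U(3)$ has an ergodic action in which the three dimensional representation $u$ occurs seven times.
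\medskip

\noindent{\bf 4.5 Corollary} {\sl For $N\geq4$, the duals of the quantum groups of Kac type in Theorems $4.2$ and $4.3$ are infinite discrete quantum groups with property $(T)$. Their fusion rules are those of $PSU(3)$ and $SU(3)$ respectively.}
\medskip

\noindent{\bf Proof} Here $\mu<1$. Then $\Rep(S_\mu U(3))$ and $\Rep(PS_\mu U(3))$ have property (T) as tensor $C^*$--categories, by \cite{Arano} and Sect.\ 8 of \cite{PV}. The dual of a quantum group of Kac type has property (T) if and only if its representation category does \cite{Arano}, \cite{PV}.

\section{A rigidity theorem}

In this section we study deformations of the actions in Theorem 3.2, or equivalently, of SICs. Here $N\geq2$ is any integer.

Fix a SIC $(\psi_i)$. To a family of vectors $v=(v_i)$ with $v_i\perp\psi_i$ we associate the matrix of size $N^2$
$$s(v)_{ij}=\frac{(\psi_j,v_i)}{g_{ji}}=(N+1)\Tr(v_i\psi_i^*P_j).$$
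Its diagonal vanishes. If $w=(w_i)$ is a second such family, Lemma 2.4 gives
$$\sum_js(v)_{ij}=0,\eqno(5.1)$$
$$\sum_js(v)_{ij}\,s(w)_{kj}=N\,s(v)_{ik}\,s(w)_{ki},\eqno(5.2)$$
$$\big(s(v)s(w)^*\big)_{ik}=N(N+1)\,g_{ik}\,(w_k,v_i).\eqno(5.3)$$
Since $|s(v)_{ij}|^2=(N+1)\Tr(v_iv_i^*P_j)$, it also gives
$$\sum_j|s(v)_{ij}|^2\,\ov{s(w)_{ij}}=0,\qquad\sum_j|s(v)_{ij}|^4=2N(N+1)\|v_i\|^4.\eqno(5.4)$$
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The following lemma describes the first order deformations.
\medskip

\noindent{\bf 5.1 Lemma} {\sl Let $s=s(v)$. Suppose that $\sum_iv_i\psi_i^*=0$ and that ${\rm Re}(s_{ij}+s_{ji})=0$ for all $i,j$. Then
\begin{description}
\item{\rm a)} $s_{ij}=-s_{ji}$,
\item{\rm b)} $n:=\|v_i\|^2$ does not depend on $i$, and $\sum_iv_iv_i^*=nN1$,
\item{\rm c)} $s$ is a normal matrix.
\end{description}}

\noindent{\bf Proof} a) By (5.2) with $k=i$, we have $\sum_js_{ij}^2=0$. Moreover
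$$\sum_{i,j}s_{ij}s_{ji}=(N+1)\Tr\Big(\big(\sum_iv_i\psi_i^*\big)^2\Big)=0.$$
So the squares of the purely imaginary numbers $s_{ij}+s_{ji}$ sum to zero, and each of them vanishes.

b) Set $X_i=v_i\psi_i^*$, $n_i=\|v_i\|^2$ and $Z=\sum_jX_j\otimes P_j$. Write $\Tr_2$ for the trace over the second factor. From (2.6) and $\sum_jX_j=0$ we get
$$\Tr_2\big(Z(1\otimes P_k)\big)=cX_k,\qquad\Tr_2(ZZ^*)=c\sum_kv_kv_k^*.\eqno(5.5)$$
In particular, $\Tr(Z(P_i\otimes P_k))$ is proportional to $s_{ki}$, and so is antisymmetric in $i,k$. As the $P_i$ form a basis, $\vartheta Z\vartheta=-Z$. Clearly $Z\vartheta=Z$, so the range of $Z$ consists of antisymmetric tensors.

By (5.5), contracting the second factor of $Z(\psi_k\otimes\psi_k)$ with $\psi_k$ gives $cv_k$. Therefore
$$Z(\psi_k\otimes\psi_k)=c(v_k\otimes\psi_k-\psi_k\otimes v_k)+\xi_k,\qquad\xi_k\in\psi_k^\perp\otimes\psi_k^\perp.$$
On the other hand, Lemma 2.4 shows that
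$$2cZZ^*=\sum_kZ(P_k\otimes P_k)Z^*.\eqno(5.6)$$
The trace of (5.6) reads $2c^2\sum_kn_k=2c^2\sum_kn_k+\sum_k\|\xi_k\|^2$, so all the $\xi_k$ vanish. Applying $\Tr_2$ to (5.6), we now obtain
$$2c^2\sum_kv_kv_k^*=c^2\sum_k(v_kv_k^*+n_kP_k),$$
that is,
$$\sum_kv_kv_k^*=\sum_kn_kP_k.\eqno(5.7)$$
By a), $\sum_k|(\psi_i,v_k)|^2=\sum_k|(\psi_k,v_i)|^2=Nn_i$. So the trace of (5.7) against $P_i$ is
$$Nn_i=cn_i+\frac1{N+1}\sum_kn_k.$$
As $c\neq N$, the number $n_i$ is independent of $i$, and (5.7) gives the other assertion.

c) By a) and (5.2),
$$(s^2)_{ik}=Ns_{ik}^2.\eqno(5.8)$$
Hence $\|s^2\|_2^2=2N^5(N+1)n^2$ by (5.4). By (5.3), (2.6) and b),
$$\|ss^*\|_2^2=N^2(N+1)^2\sum_i\Big(cn^2+\frac{Nn^2}{N+1}\Big)=2N^5(N+1)n^2.$$
Thus $\|ss^*-s^*s\|_2^2=2\|ss^*\|_2^2-2\|s^2\|_2^2=0$.
\medskip

A smooth curve of SICs $t\mapsto(\psi_i(t))$, defined on an interval, will be called {\it horizontal} if the velocities $v_i=\psi_i'$ satisfy $v_i\perp\psi_i$ and $\sum_iv_i\psi_i^*=0$. With $s=s(v)$ we then have
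$$g_{ji}'=(\psi_j,v_i)+(v_j,\psi_i)=(s_{ij}+\ov{s_{ji}})g_{ji}.\eqno(5.9)$$
Since $|g_{ji}|$ is constant, Lemma 5.1 applies for every $t$. So if the velocity does not vanish, we may parametrize the curve in such a way that $\|v_i\|=1$ for all $i$.
\medskip

\noindent{\bf 5.2 Proposition} {\sl Consider a horizontal curve of SICs with $\|v_i\|=1$ for all $i$. Then $\psi_i''=-\psi_i$, and
$$g_{jk}(t)=e^{-2\sqrt{-1}\,\beta_{jk}t}g_{jk}(0),$$
where $\beta$ is a constant antisymmetric matrix with entries in $\{0,1,-1\}$. Each row of $\beta$ has exactly $N(N+1)/4$ entries equal to $1$. In particular, $N\equiv0$ or $3\pmod4$.}
\medskip

\noindent{\bf Proof} Write $s=\alpha+\sqrt{-1}\,\beta$, with $\alpha$ and $\beta$ real and antisymmetric. By (5.9),
$$g_{ji}'=2\sqrt{-1}\,\beta_{ij}\,g_{ji}.\eqno(5.10)$$
The vector $w_i=v_i'+\psi_i$ is orthogonal to $\psi_i$, and we set $\sigma=s(w)$. We also set $r_{ij}=(v_j,v_i)/g_{ji}$. By (5.3),
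$$ss^*=Nr+N^21.\eqno(5.11)$$
As $s$ is antisymmetric, the transpose of $ss^*$ is $s^*s$. So $r$ is real and symmetric, by Lemma 5.1 c). Differentiating $s_{ij}=(\psi_j,v_i)/g_{ji}$ gives
$$s'=\sigma+E,\qquad E_{ij}=r_{ij}-1+|s_{ij}|^2-s_{ij}^2.$$

We first show that $E=0$. We claim that each of the four terms of $E$ is orthogonal to $\sigma$ in the Hilbert--Schmidt inner product. For the second and third terms this is (5.1) and (5.4). For the other two, (5.3) yields
$$\Tr(s^*s\sigma^*)=N(N+1)\sum_k\Big(w_k,\big(\sum_iv_iv_i^*\big)\psi_k\Big)=0,$$
$$\Tr(s^2\sigma^*)=N(N+1)\sum_k\Big(w_k,\big(\sum_iv_i\psi_i^*\big)v_k\Big)=0,$$
by Lemma 5.1 b) and horizontality. Since $s^*s=ss^*$ and $\sigma$ has zero diagonal, the claim follows from (5.11) and (5.8). The matrix $E$ is symmetric and $s'$ is antisymmetric, so $E$ is also orthogonal to $s'$. Hence $E=s'-\sigma$ is orthogonal to itself, and vanishes. Taking its imaginary and real parts, we obtain
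$$s'=\sigma,\qquad\alpha_{ij}\beta_{ij}=0,\qquad r_{ij}=1-2\beta_{ij}^2.\eqno(5.12)$$

We next differentiate the identity
$$(ss^*)_{ik}=N(N+1)g_{ik}(v_k,v_i).$$
Since $s'=\sigma$, the derivative of the left hand side is, by (5.3),
$$N(N+1)g_{ik}\big((v_k,w_i)+(w_k,v_i)\big).$$
On the right hand side we substitute $v_i'=w_i-\psi_i$. The terms containing $w$ cancel, and by (5.9) and (5.10) we are left with
$$0=g_{ik}'(v_k,v_i)-g_{ik}g_{ki}'=-2\sqrt{-1}\,\beta_{ik}|g_{ik}|^2(r_{ik}+1).$$
By (5.12), this says that $\beta_{ik}(1-\beta_{ik}^2)=0$. Thus $\beta$ has entries in $\{0,1,-1\}$ and is independent of $t$, and (5.10) gives the formula for $g_{jk}(t)$.

It follows that $\sigma=s'$ is real. But $\sum_j\sigma_{ij}^2=0$ by (5.2), so $\sigma=0$. Hence $w_i=0$, that is, $\psi_i''=-\psi_i$.

Finally, $\sum_js_{ij}^2=0$ and $\sum_j|s_{ij}|^2=N(N+1)$, by (5.2) and (5.3). Therefore $\sum_j\beta_{ij}^2=N(N+1)/2$. Since $\sum_j\beta_{ij}=0$ by (5.1), half of the nonzero entries in each row equal $1$.
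\medskip

Let $\cM_N$ be the space of ordered SICs in ${\mathbb C}^N$ modulo unitary equivalence. Choosing the phases so that $g_{1j}>0$ for all $j$, we identify it with the set of Hermitian matrices $g$ of size $N^2$ with unit diagonal and positive first row that satisfy (2.6) and $g^2=Ng$. This is a compact real algebraic set, defined by equations with algebraic coefficients. For an arbitrary choice of phases, the entries of the normalized matrix are
$$(N+1)\,g_{1j}\,g_{jk}\,g_{k1},\qquad j,k\neq1.\eqno(5.13)$$

\noindent{\bf 5.3 Theorem} {\sl
\begin{description}
\item{\rm a)} For every $N$, the space $\cM_N$ is a finite union of points and circles.
\item{\rm b)} If $N\equiv1$ or $2\pmod4$, there are only finitely many SICs in ${\mathbb C}^N$ up to unitary equivalence, and each is equivalent to one whose vectors have algebraic coordinates. In particular, there are then only finitely many ergodic actions as in Theorem $3.2$.
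\end{description}}

\noindent{\bf Proof} We first show that a smooth curve in $\cM_N$ lifts to a horizontal curve. A smooth family of projections $g/N$ over an interval has a smooth orthonormal frame, so the curve lifts to a smooth curve of families of unit vectors. The group ${\mathbb T}^{N^2}\times U(N)$ acts by isometries on the manifold of such families. On the open set where the $P_i$ span $M_N$, the action is free modulo a fixed central circle. Thus the orthogonal complements of the orbits define a principal connection, and we may choose the lift orthogonal to the orbits. This means that $(\psi_i,v_i)$ is real and $\sum_iv_i\psi_i^*$ is selfadjoint. Differentiating $\|\psi_i\|^2=1$ and $\sum_iP_i=N1$ shows that both vanish.

Being real algebraic, $\cM_N$ is a finite union of analytic submanifolds diffeomorphic to open cubes \cite{BCR}. Consider a smooth curve in $\cM_N$ with nonvanishing velocity. By Prop.\ 5.2, after a change of parameter, the arguments of the numbers (5.13) move with the constant velocities $-2(\beta_{1j}+\beta_{jk}+\beta_{k1})$. There are finitely many possibilities for $\beta$, so none of the submanifolds has dimension greater than one.

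The velocities are integers, so each submanifold of dimension one lies in a coset of a circle subgroup of the torus of arguments. By analyticity, the whole coset satisfies the equations of $\cM_N$. This proves a).

If $N\equiv1,2\pmod4$, Prop.\ 5.2 shows that there are no such curves, so $\cM_N$ is finite. The points of a finite real algebraic set defined over the real algebraic numbers have algebraic coordinates. Finally, a positive semidefinite matrix of rank $N$ with algebraic entries is the Gram matrix of vectors in ${\mathbb C}^N$ with algebraic coordinates.
\medskip

For covariant SICs there is a second obstruction to the existence of circles. Let $\varphi$ denote Euler's function.
\medskip

\noindent{\bf 5.4 Corollary} {\sl If $N\equiv1,2\pmod4$ or if $\varphi(N)>2N/3$, there are only finitely many fiducial vectors in ${\mathbb C}^N$ up to a phase. In particular, this holds for every prime $N\neq3$ and every power of a prime $p\geq5$.}
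\medskip

\noindent{\bf Proof} Suppose that there are infinitely many. Their projections form a real algebraic set, so there is a smooth curve $\psi(t)$ of fiducial vectors with $v=\psi'\perp\psi$ and $\|v\|=1$. Since $\sum_bD_bAD_b^*=N\Tr(A)1$ for $A\in M_N$, the curve $\psi_b=D_b\psi$, $b\in{\mathbb Z}_N^2$, is horizontal. By Prop.\ 5.2, $N\equiv0,3\pmod4$. It remains to show that $\varphi(N)\leq2N/3$.

We have $s_{ab}=f(a-b)$, where $f(e)=(\psi,D_ev)/(\psi,D_e\psi)$. The set
$$\Sigma=\{e\in{\mathbb Z}_N^2:{\rm Im}f(e)\neq0\}$$
has $N(N+1)/2$ elements, and $f=\pm\sqrt{-1}$ on it by (5.12). Define characters $\chi_e$ of ${\mathbb Z}_N^2$ by $D_b^*D_eD_b=\chi_e(b)D_e$. Equation (2.7), with $A=v\psi^*$ and $B=D_e$, gives $\sum_bs_{0b}\chi_e(b)=Nf(e)$. So $\chi_e$ is an eigenvector of $s$ with eigenvalue $Nf(e)$.

As $\alpha$ and $\beta$ have purely imaginary eigenvalues, that of $\beta$ on $\chi_e$ is $-\sqrt{-1}\,N\,{\rm Re}f(e)$. By (5.11) and (5.12), the eigenvalue of the matrix $(\beta_{ab}^2)$ on $\chi_e$ is
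$$\gamma(e)=\tfrac N2\big(1-|f(e)|^2\big)\quad(e\neq0),\qquad\gamma(0)=\tfrac N2(N+1).$$
Thus $\Sigma$ is exactly the set of $e$ for which both eigenvalues vanish. The two matrices have integer entries, so applying the Galois group of ${\mathbb Q}(\zeta)$ shows that $\Sigma$ is invariant under multiplication by the units of ${\mathbb Z}_N$.

The group ${\mathbb Z}_N^2$ has $N^2\prod_{p|N}(1-p^{-2})>N^2/2$ elements of order $N$, so $\Sigma$ contains one. Let $U$ be the subgroup it generates. Then $|\Sigma\cap U|\geq\varphi(N)$. Since $\sum_{e\in U}\chi_e$ is $N$ times the characteristic function of $U$,
$$N|\Sigma\cap U|=\sum_{e\in U}\gamma(e)\leq\tfrac N2\big(2N-|\Sigma\cap U|\big).$$
Hence $3\varphi(N)\leq3|\Sigma\cap U|\leq2N$.
\medskip

\noindent{\it Remark} Circles do occur for $N=3$, where $\mu=1$. The vectors $2^{-1/2}(0,z,-\ov z)$ with $|z|=1$ are fiducial, and each row of $\beta$ has three entries equal to $1$. By Prop.\ 5.2, a continuous family in any other dimension would have to be of the same shape, with every vector moving along a great circle.

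\end{document}
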